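\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathcal{BP}_k^n}
\newcommand{\dovr}{d_{\rm ovr}}
\newtheorem{theorem}{Theorem}
\newtheorem{co}{Corollary}

\title[Measure comparison and distance inequalities]
{Elementary proofs of measure comparison and distance inequalities for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of three inequalities of Koldobsky, Paouris and Zvavitch: two comparison theorems for pairs of measures, and the sharp bound for the outer volume ratio distance to the unit balls of subspaces of $L_p$. The last bound was originally deduced from the Bourgain--Milman and Lutwak--Zhang inequalities. Here it is obtained, in the stronger form of an inclusion, by maximizing one determinant.
\end{abstract}
\maketitle

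\section{Introduction}

Suppose that a measure $\mu$ on $\R^n$ is given by a density $f\ge 0$. For a set $B$ and a linear subspace $H$ we put
$$\mu(B\cap H)=\int_{B\cap H}f,$$
the integral being taken against Lebesgue measure of $H$. Volume is denoted by $|\cdot|$, and $Gr_{n-k}$ is the set of subspaces of codimension $k$.

The Busemann--Petty problem for measures asks whether an origin-symmetric convex body with smaller central hyperplane sections must have smaller measure. Zvavitch \cite{Zv} showed that this fails for $n\ge5$. Koldobsky and Zvavitch proved that it holds up to a factor $\sqrt n$ \cite{KZ1}, and that this order cannot be improved \cite{KZ2}.

Koldobsky, Paouris and Zvavitch \cite{KPZ} allowed the two bodies to carry different measures. Their estimates involve the outer volume ratio distance from a body $K$ to a class of bodies $\Omega$,
$$\dovr(K,\Omega)=\inf\left\{(|D|/|K|)^{1/n}:\ K\subset D\in\Omega\right\}.$$
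The first of them concerns the class $\BP$ of generalized $k$-intersection bodies, defined in (\ref{def-bp}) below.

\begin{theorem}\label{sections}
Let $0<k<n$, let $K\subset\R^n$ be a star body, and let $L\subset\R^n$ be a bounded Borel set. Suppose that the measures $\mu_1,\mu_2$ have densities $f,g\ge0$ with $\|g\|_\infty\le1$, and that
\begin{equation}\label{hyp1}
\mu_1(K\cap H)\le\mu_2(L\cap H)\qquad\text{for all }H\in Gr_{n-k}.
\end{equation}
Then
$$\mu_1(K)\le\frac n{n-k}\,\dovr(K,\BP)^k\,|K|^{\frac kn}\,\mu_2(L)^{\frac{n-k}n}.$$
\end{theorem}

In the second estimate moments take the place of sections. For $p>0$, an origin-symmetric convex body $D$ belongs to the class $L_p^n$ of unit balls of subspaces of $L_p$ when
\begin{equation}\label{def-lp}
\|x\|_D^p=\int_{S^{n-1}}|\langle x,\xi\rangle|^p\,d\nu_D(\xi),\qquad x\in\R^n,
\end{equation}
for some finite Borel measure $\nu_D$.

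\begin{theorem}\label{moments}
Let $p>0$, let $M\subset\R^n$ be a star body, and let $K\subset\R^n$ be a bounded Borel set. Suppose that $f,g\ge0$ are measurable, $\|g\|_\infty\le1$, and
\begin{equation}\label{hyp2}
\int_K|\langle x,\xi\rangle|^pg(x)\,dx\le\int_M|\langle x,\xi\rangle|^pf(x)\,dx
\qquad\text{for all }\xi\in S^{n-1}.
\end{equation}
Then
$$\Big(\int_Kg\Big)^{\frac{n+p}n}\le\frac{n+p}n\,\dovr(M,L_p^n)^p\,|M|^{\frac pn}\int_Mf.$$
\end{theorem}

These contain Theorems 1 and 2 of \cite{KPZ}, where both sets are star bodies and $g(0)=1$. The proofs in \cite{KPZ}, and the later one in \cite{GKZ}, integrate the hypothesis against $\nu_D$, following Lutwak \cite{L}, and then invoke a lemma of Milman and Pajor \cite{MP}. We keep the first step. For the second we integrate a distribution function, as in the usual proof of Kolmogorov's weak type inequality. This is a modest saving, which leaves two displayed formulas for each theorem.

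The substantial simplification concerns the third result, the only one whose proof rested on deep theorems:
\begin{equation}\label{ovr}
\dovr(K,L_p^n)\le C\sqrt{\frac{n+p}p}
\end{equation}
for all origin-symmetric convex bodies $K$ and $p\ge1$, with an absolute constant $C$. The order is optimal by \cite{BKK,KLi}. In \cite{KPZ} this comes from the reverse Santal\'o inequality of Bourgain and Milman \cite{BM} and the $L_p$ Santal\'o inequality of Lutwak and Zhang \cite{LZ}. Theorem \ref{distance} below uses neither, and involves no volume estimate at all. It produces $D\in L_p^n$ with
$$K\subset D\subset2\sqrt{e\,\frac{n+p}p}\;K.$$

The ideas behind that proof have the following sources. Maximizing a Gram determinant is the argument of Kiefer and Wolfowitz \cite{KW}, a form of John's theorem \cite{J}. Barvinok \cite{B1,B2} applied John's theorem in spaces of polynomials. In \cite{B1} he approximated norms by sums of squares of polynomials, whereas (\ref{def-lp}) calls for powers of linear forms; weighted sums of such powers are considered in \cite{Li}. The closest result is due to Lata{\l}a and Nayar \cite{LN}, who bounded the $p$-summing constant of an $n$-dimensional space by $2\sqrt{e(n+p)/p}$ for $p\ge2$. Combined with Pietsch's domination theorem \cite{P}, their bound also yields the above inclusion, although we have not seen it applied to (\ref{ovr}). We count dimensions as they do, but construct $D$ directly, with no discretization and no separation argument.

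In \cite{KPZ} the bound (\ref{ovr}) is also proved for a subclass of $L_p^n$ consisting of polars of centroid bodies. We recover this refinement in Corollary \ref{centroid}. There, and only there, we still need the Bourgain--Milman inequality, and we do not claim to have simplified that statement.

\section{Sections}

By a star body we mean a set $D=\{x:\|x\|_D\le1\}$, where the function $\|\cdot\|_D$ is continuous, positively homogeneous of degree one, and positive away from the origin. Following Zhang \cite{Z}, an origin-symmetric star body $D$ is placed in $\BP$ if some finite Borel measure $\nu_D$ on $Gr_{n-k}$ satisfies
\begin{equation}\label{def-bp}
\int_{S^{n-1}}\|\theta\|_D^{-k}u(\theta)\,d\theta
=\int_{Gr_{n-k}}\Big(\int_{S^{n-1}\cap H}u\Big)\,d\nu_D(H)
\end{equation}
for all $u\in C(S^{n-1})$.

We use this definition in Cartesian form. If $\varphi$ is continuous and compactly supported on $\R^n$, the choice $u(\theta)=\int_0^\infty r^{n-k-1}\varphi(r\theta)\,dr$ turns (\ref{def-bp}) into
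\begin{equation}\label{cartesian}
\int_{\R^n}\|x\|_D^{-k}\varphi(x)\,dx=\int_{Gr_{n-k}}\Big(\int_H\varphi\Big)\,d\nu_D(H).
\end{equation}
This is an equality of two locally finite Borel measures, so it holds for every Borel $\varphi\ge0$. In particular, a null set of $\R^n$ meets $\nu_D$-almost every $H$ in a null set of $H$, and therefore Lebesgue measurable $\varphi\ge0$ are allowed as well.

\begin{proof}[Proof of Theorem \ref{sections}]
Take any $D\in\BP$ containing $K$. On $K$ we have $\|x\|_D^{-k}\ge1$, so (\ref{hyp1}) and (\ref{cartesian}) give
$$\mu_1(K)\le\int_K\|x\|_D^{-k}\,d\mu_1\le\int_L\|x\|_D^{-k}\,d\mu_2
=\int_0^\infty\mu_2(L\cap s^{-1/k}D)\,ds.$$
Put $a=\mu_2(L)$; we may assume $a>0$. The last integrand is at most $a$, and since $\|g\|_\infty\le1$ it is also at most $s^{-n/k}|D|$. Splitting at $s_0=(|D|/a)^{k/n}$,
$$\mu_1(K)\le as_0+|D|\int_{s_0}^\infty s^{-n/k}\,ds=\frac n{n-k}\,|D|^{\frac kn}a^{\frac{n-k}n}.$$
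It remains to take the infimum over $D$.
\end{proof}

\section{Moments}

\begin{proof}[Proof of Theorem \ref{moments}]
Take any $D\in L_p^n$ containing $M$, and let $\mu$ be the measure with density $g$. Integrate (\ref{hyp2}) against the measure $\nu_D$ from (\ref{def-lp}). As $\|x\|_D\le1$ on $M$, Tonelli's theorem gives
$$\int_Mf\ge\int_M\|x\|_D^pf(x)\,dx\ge\int_K\|x\|_D^p\,d\mu
=\int_0^\infty\mu(K\setminus s^{1/p}D)\,ds.$$
Put $a=\mu(K)$. Since $\|g\|_\infty\le1$, the last integrand is at least $a-s^{n/p}|D|$. With $s_0=(a/|D|)^{p/n}$ we obtain
$$\int_Mf\ge\int_0^{s_0}\big(a-s^{n/p}|D|\big)\,ds=\frac n{n+p}\,|D|^{-\frac pn}a^{\frac{n+p}n}.$$
Rearrange and take the infimum over $D$.
\end{proof}

\section{The distance to subspaces of $L_p$}

For an origin-symmetric convex body $K$, its polar $K^\circ$ satisfies
$$\|x\|_K=\max_{y\in K^\circ}|\langle x,y\rangle|.$$
In (\ref{def-lp}) one may use any finite, compactly supported measure $\nu$ on $\R^n$ in place of $\nu_D$: it suffices to push $|y|^p\,d\nu(y)$ forward under $y\mapsto y/|y|$. For instance, every origin-symmetric ellipsoid lies in $L_p^n$, because for a linear map $T$ the function $|Tx|^p$ is a constant multiple of $\int_{S^{n-1}}|\langle x,T^*\xi\rangle|^p\,d\xi$.

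\begin{theorem}\label{distance}
Let $p>0$ and $\lambda=2\sqrt{e(n+p)/p}$. For every origin-symmetric convex body $K\subset\R^n$ there is $D\in L_p^n$ such that $K\subset D\subset\lambda K$. In particular, $\dovr(K,L_p^n)\le\lambda$.
\end{theorem}

\begin{proof}
Let $m=\max\{1,\lfloor p/2\rfloor\}$. The homogeneous polynomials of degree $m$ on $\R^n$ form a space $V$ of dimension $N=\binom{n+m-1}m$. Given a basis $P_1,\dots,P_N$ of $V$, choose a probability measure $\nu$ on $K^\circ$ that maximizes
$$\Delta(\nu)=\det\Big(\int P_iP_j\,d\nu\Big)_{i,j=1}^N.$$
The maximum exists by weak compactness. It is positive, as the uniform measure on $K^\circ$ shows, so $\int PQ\,d\nu$ is an inner product on $V$. A change of basis only multiplies $\Delta$ by a positive constant. Hence we may assume that the basis is orthonormal for this inner product, and then $\Delta(\nu)=1$.

Fix $y\in K^\circ$ and let $v=(P_1(y),\dots,P_N(y))$, viewed as a column. For $t>0$, maximality gives
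$$1\ge\Delta\Big(\frac{\nu+t\delta_y}{1+t}\Big)=\frac{\det(I+tvv^T)}{(1+t)^N}=\frac{1+t|v|^2}{(1+t)^N}.$$
Letting $t\to0$, we find that $|v|^2\le N$. By the Cauchy--Schwarz inequality, $P(y)^2\le N\int P^2\,d\nu$ for all $P\in V$. Apply this to $P=\langle x,\cdot\rangle^m$ and maximize over $y\in K^\circ$:
\begin{equation}\label{even}
\|x\|_K^{2m}\le N\int\langle x,y\rangle^{2m}\,d\nu(y).
\end{equation}
Since $m\ge p/4$, we have
$$N^{1/m}\le\frac{e(n+m-1)}m\le e\Big(1+\frac{4n}p\Big)\le\lambda^2.$$

If $p\ge2$, then $2m\le p$. Thus (\ref{even}), H\"older's inequality and the fact that $\nu$ is supported in $K^\circ$ yield
\begin{equation}\label{sandwich}
\lambda^{-1}\|x\|_K\le\Big(\int|\langle x,y\rangle|^p\,d\nu(y)\Big)^{1/p}\le\|x\|_K.
\end{equation}
The middle term is the norm of the required body $D$. If $p<2$, then $m=1$, and the ellipsoid $D=\{x:\int\langle x,y\rangle^2\,d\nu(y)\le1\}$ satisfies $K\subset D\subset\lambda K$ by (\ref{even}).
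\end{proof}

This completes the proof of (\ref{ovr}). We turn to the refinement mentioned in the introduction. For $p\ge1$ and an origin-symmetric convex body $A$ of volume one, the centroid body $Z_p(A)$ is determined by
$$\|y\|_{Z_p(A)^\circ}^p=\int_A|\langle x,y\rangle|^p\,dx.$$
Let $\mathcal M_p^n\subset L_p^n$ consist of all dilates of the bodies $Z_p(A)^\circ$; dilates are also used in the construction of \cite{KPZ}. We shall use the Bourgain--Milman \cite{BM} and Blaschke--Santal\'o \cite{S} inequalities. They state that, for an absolute constant $c_0\in(0,1)$ and every origin-symmetric convex body $Q\subset\R^n$,
\begin{equation}\label{product}
c_0^n|B_2^n|^2\le|Q|\,|Q^\circ|\le|B_2^n|^2,
\end{equation}
where $B_2^n$ is the Euclidean unit ball.

\begin{co}\label{centroid}
For $p\ge1$ and every origin-symmetric convex body $K\subset\R^n$,
$$\dovr(K,L_p^n)\le\dovr(K,\mathcal M_p^n)\le4\lambda/c_0.$$
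\end{co}

\begin{proof}
The first inequality follows from the inclusion of the classes. If $A$ is an ellipsoid, then $Z_p(A)$ is a dilate of $A$. So $\mathcal M_p^n$ contains all origin-symmetric ellipsoids, and the case $p<2$ is covered by the proof of Theorem \ref{distance}.

Let $p\ge2$. As in \cite{KPZ}, take $A=tK^\circ$ of volume one and put $Z=Z_p(A)$. Then $Z\subset A$, so $K=tA^\circ\subset tZ^\circ$. Apply (\ref{sandwich}) to the body $Z$, with a probability measure $\nu$ on $Z^\circ$, and integrate over $A$. This gives the Lata{\l}a--Nayar estimate
$$\int_A\|x\|_Z^p\,dx\le\lambda^p\int\|y\|_{Z^\circ}^p\,d\nu(y)\le\lambda^p.$$
By Markov's inequality $|2\lambda Z|\ge1/2$, whence $|Z|\ge(4\lambda)^{-n}$. Now (\ref{product}) gives
$$\frac{|tZ^\circ|}{|K|}=\frac{|Z^\circ|}{|A^\circ|}\le\frac1{c_0^n|Z|}\le\Big(\frac{4\lambda}{c_0}\Big)^n.$$
\end{proof}

\noindent{\bf Remark.} Both volume ratio estimates extend, with an extra factor $4$, to non-symmetric convex bodies $K$ containing the origin. Indeed, $K\subset K-K$, and $|K-K|\le4^n|K|$ by the Rogers--Shephard inequality \cite{RS}.

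\end{document}
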